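\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ac}{\{A(k)\}}
\newcommand{\Sc}{\{S(k)\}}
\newcommand{\osc}{\operatorname{osc}}

\title{On Flow and Contraction in Backward Products\\ of Stochastic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Touri and Nedi\'c proved that a doubly stochastic chain is ergodic exactly when
it has the absolute infinite flow property. We strengthen this to a two-sided,
finite-time estimate that holds for every chain of $m\times m$ stochastic
matrices. We introduce the relative flow $\Phi$ of a chain over a time window,
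and show that the factor $\rho$ by which the backward product contracts the
weighted variance satisfies $1-4\Phi\le\rho\le\exp(-c\,2^{-m}\Phi)$, where
$c>0$ is an absolute constant. Nothing is assumed about the entries, the weights
or the length of the window. We then prove that the order $2^{-m}$ is optimal,
even for periodic chains of reversible matrices. The main tool is a quantitative
form of Sonin's barrier theorem, whose best constant we show to be of order
$2^m$. Finally, for doubly stochastic chains, we bound the contraction by the
absolute flow alone, with the best possible coefficient.
\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of inhomogeneous products of stochastic matrices goes back to
Kolmogorov~\cite{Kol}, who introduced absolute probability sequences, and to
Blackwell~\cite{Bla}, who described them by means of time-varying sets of
states. Hajnal~\cite{Haj} characterized weak ergodicity by cutting a chain into
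blocks and adding up the contractions of the block products. Chatterjee and
Seneta~\cite{CS} developed the corresponding theory for backward products, where
ergodicity means that agents who keep averaging their opinions reach a
consensus.

A later line of work relates ergodicity to the flow across cuts. Touri and
Nedi\'c~\cite{TN} showed that a doubly stochastic chain is ergodic if and only
if the total flow is infinite across every time-varying cut of constant size.
Bolouki and Malham\'e~\cite{BM} allowed the size to vary and extended the
equivalence to the class $\mathcal P^*$ of~\cite{TN2}, which consists of the
chains with a uniformly positive absolute probability sequence; see~\cite{PFT}
for more on this class. Their proof rests on the decomposition-separation
theorem of Sonin~\cite{Son87,Son08}. That theorem applies to every chain, and it
splits the states into time-varying classes, called jets, between which the
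weighted flow is finite. These are statements about the infinite time horizon.
Rates of convergence have been obtained under additional structure: a
permutation component in~\cite{TN}, a lower bound on the positive entries
in~\cite{NOOT}, and lower bounds on certain entries and on the absolute
probability sequence in~\cite{NL}. The recent sufficient condition
of~\cite{BDMM} concerns doubly stochastic chains and uses the singular values of
the individual factors.

Here, we ask how much contraction a given amount of flow produces in an
arbitrary stochastic chain. We define the \emph{relative flow} of a chain over a
time window, and we show that it agrees with a Hajnal-type sum of block
contractions up to factors that depend only on the dimension $m$. We then find
the exact order of the worst discrepancy between the two, which is $2^m$.

The closest earlier results concern the existence of a cut with small flow.
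Sonin~\cite{Son87} proved that a bounded martingale with boundedly many values
at each time has, inside every interval, a \emph{barrier}, that is, a
deterministic sequence of levels with a finite expected number of crossings. A
constant level need not suffice~\cite{GS}. In their work on the sparsest cut
problem, Chlamt\'a\v{c}, Krauthgamer and Raghavendra~\cite[Lemma~5.3]{CKR}
proved a finite-time statement of the same kind: a symmetric layered Markov
chain with at most $m$ states per layer has a source--sink cut of capacity at
most $C(m)$ times the drop of a variance potential. Thus, the idea of paying for
a cut with lost variance, at a price independent of the length of the chain, is
not ours. To our knowledge, the order of growth of the best price was not known,
and no rate of convergence in terms of flow was available for general chains.
Our proofs do not use the results of~\cite{Son87,CKR}.

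The new results of this paper are the following.
(1)~A barrier theorem with a constant of order $2^m$
(Theorem~\ref{thm:barrier}).
(2)~A two-sided estimate between flow and contraction for all stochastic chains
(Theorem~\ref{thm:main}). This is our main result, and the equivalence
of~\cite{TN} is a limiting case of it.
(3)~A construction showing that the order $2^m$ is optimal in both statements
(Theorem~\ref{thm:sharp}).
(4)~A contraction bound for doubly stochastic chains with the best possible
coefficient, which improves the rate in~\cite{TN} by a factor of order at
least~$m$, together with its analogue for the class $\mathcal P^*$
(Theorem~\ref{thm:doubly}).

The paper is organized as follows. Section~\ref{sec:flow} introduces the
relative flow, and Section~\ref{sec:necessity} shows that contraction requires
flow. In Section~\ref{sec:barrier} we construct barriers, and in
Section~\ref{sec:rate} we use them to prove the main result.
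Section~\ref{sec:sharp} establishes optimality, Section~\ref{sec:doubly} treats
doubly stochastic chains, and Section~\ref{sec:conclusion} concludes.

\subsection{Notation and Basic Terminology}

Throughout, $m\ge2$ and $[m]=\{1,\ldots,m\}$; the elements of $[m]$ are called
agents. Vectors are columns, $e$ is the vector of ones, and $\one_S$ is the
indicator vector of $S\subseteq[m]$. A nonnegative vector is stochastic if its
entries add up to one. A matrix is stochastic if its rows are, and doubly
stochastic if its columns are as well. A \emph{chain} is a sequence
$\Ac_{k\ge0}$ of $m\times m$ stochastic matrices. We put
$A(t:s)=A(t-1)\cdots A(s)$ for $t>s$.

A \emph{window} $[s,t]$ consists of the integer times $s,\ldots,t$. Its
\emph{steps} are $k=s,\ldots,t-1$, where step $k$ leads from time $k$ to time
$k+1$. A \emph{dynamics} on the window is a sequence of vectors in $\R^m$ with
$x(k+1)=A(k)x(k)$. A \emph{jet} is any sequence $\Sc$ of subsets of $[m]$. It is
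\emph{proper} if $0<|S(k)|<m$ for all $k$, and \emph{regular} if, in addition,
$|S(k)|$ is constant.

We write $\osc(x)=\max_ix_i-\min_ix_i$. The coefficient of ergodicity $\tau(B)$
of a stochastic matrix $B$ is the least constant with
$\osc(Bx)\le\tau(B)\osc(x)$ for all $x$. The length of a real interval $J$ is
denoted by $|J|$.

\section{Ergodicity and Relative Flow}\label{sec:flow}

This section defines the two quantities that we will compare. The first measures
the contraction of a backward product, and the second measures the flow in its
factors.

\subsection{Ergodicity and Contraction}

A chain is \emph{ergodic} if, for every $s\ge0$, the product $A(t:s)$ converges
to a matrix with identical rows as $t\to\infty$. Along a dynamics, the largest
entry does not increase and the smallest does not decrease. Hence ergodicity is
equivalent to $\tau(A(t:s))\to0$ for every $s$.

An \emph{absolute probability sequence}, or briefly a sequence of
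\emph{weights}, is a sequence of stochastic vectors with
\[\pi^T(k)=\pi^T(k+1)A(k).\]
Zero entries are allowed. On a finite window $[s,t]$ one may choose $\pi(t)$
freely, and this determines the other vectors. Unless stated otherwise, we work
with an arbitrary chain and arbitrary weights on the window under consideration.
We put
\[Q_{ij}(k)=\pi_i(k+1)A_{ij}(k).\]
The row sums of $Q(k)$ are given by $\pi(k+1)$, and its column sums by $\pi(k)$.

As in~\cite{TN2,NL}, we measure disagreement by the weighted variance
\[V_k(x)=\sum_i\pi_i(k)\bigl(x_i-\pi^T(k)x\bigr)^2
=\sum_{i<j}\pi_i(k)\pi_j(k)(x_i-x_j)^2.\]
Along a dynamics the mean $\pi^T(k)x(k)$ is constant, and $V_k(x(k))$ is
nonincreasing by Jensen's inequality.

\begin{definition}
For $s<t$, the \emph{contraction factor} $\rho(s,t)$ is the least $\rho\ge0$
such that $V_t(A(t:s)x)\le\rho V_s(x)$ for all $x\in\R^m$. The
\emph{accumulated contraction} is
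\[H(s,t)=\max\sum_{q=0}^{N-1}\bigl(1-\rho(t_q,t_{q+1})\bigr),\]
where the maximum is over all $N\ge1$ and all $s=t_0<t_1<\cdots<t_N=t$.
\end{definition}

Both quadratic forms in this definition pass to the quotient by the null space
of $V_s$. So, if $\rho(s,t)>0$, equality is attained at some $x$ with
$V_s(x)>0$. We have $\rho\le1$ and $\rho(s,t)\le\rho(s,u)\rho(u,t)$, and
therefore
\begin{equation}\label{eq:rhoH}
1-H(s,t)\le\rho(s,t)\le\exp(-H(s,t)).
\end{equation}
For a doubly stochastic chain with the weights $e/m$, the factor $\rho(s,t)$ is
the square of the second singular value of $A(t:s)$. In general, it is tied to
the coefficient of ergodicity by the following known facts (see~\cite{Coh} for
the first), whose short proof we include.

\begin{lemma}\label{lem:tau}
For any weights, $\rho(s,t)\le\tau(A(t:s))$. If $\pi(t)=e/m$, then also
$\tau(A(t:s))^2\le\frac m2\rho(s,t)$.
\end{lemma}
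\begin{proof}
Let $B$ be the submatrix of $A(t:s)$ with rows in the support of $\pi(t)$ and
columns in the support of $\pi(s)$. Both $B$ and its adjoint for the weighted
inner products, $B^*_{ji}=\pi_i(t)B_{ij}/\pi_j(s)$, have stochastic rows. If
$\rho=\rho(s,t)>0$, then $B^*Bx=\rho x$ for some nonconstant $x$, and
\[\rho\osc(x)=\osc(B^*Bx)\le\osc(Bx)\le\tau(A(t:s))\osc(x).\]
The second claim follows from $V_s(x)\le\osc(x)^2/4$ and, for uniform $\pi(t)$,
from $V_t(y)\ge\osc(y)^2/(2m)$.
\end{proof}

\subsection{Absolute Flow and Relative Flow}

The flow of~\cite{TN} across a jet at step $k$ is
\[A_{S(k+1),S(k)}(k)=\sum_{i,j}A_{ij}(k)\,
\bigl|\one_{S(k+1)}(i)-\one_{S(k)}(j)\bigr|.\]
A chain has the \emph{absolute infinite flow property} if these numbers have an
infinite sum for every regular jet. The result that we set out to improve reads
as follows.

\begin{theorem}[\cite{TN}]\label{thm:TN}
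For doubly stochastic chains, ergodicity is equivalent to the absolute infinite
flow property.
\end{theorem}

This fails for general chains. It is observed in~\cite{TN} that the static chain
\begin{equation}\label{eq:example}
A(k)=\begin{bmatrix}1&0&0\\ \frac13&\frac13&\frac13\\ 0&0&1\end{bmatrix}
\end{equation}
has the property without being ergodic. All of its flow is received by agent~2,
to whom no other agent listens. This suggests weighting the flow, as
in~\cite{Son08}. Since a set of small weight then has a small flow for trivial
reasons, we also normalize. For a jet $\Sc$, let
\begin{align*}
p_k&=\pi^T(k)\one_{S(k)},\\
f_k&=\sum_{i,j}Q_{ij}(k)\,\bigl|\one_{S(k+1)}(i)-\one_{S(k)}(j)\bigr|,\\
g_k&=p_k(1-p_{k+1})+p_{k+1}(1-p_k).
\end{align*}
We call $f_k$ the \emph{weighted flow} at step $k$. The number $g_k$ is the
value that $f_k$ would take if $A(k)$ were replaced by $e\pi^T(k)$, which
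produces a consensus at once.

\begin{definition}
The \emph{relative flow} of a jet at step $k$ is $\varphi_k=f_k/g_k$, with
$\varphi_k=1$ when $g_k=0$. The relative flow of the chain over $[s,t]$ is
\[\Phi(s,t)=\min_{S(s),\ldots,S(t)\subseteq[m]}\ \sum_{k=s}^{t-1}\varphi_k,
\qquad\Phi(s,s)=0.\]
\end{definition}

If $p_k\in\{0,1\}$, then $f_k=g_k$ and $\varphi_k=1$, so trivial sets need not
be excluded. Replacing every $S(k)$ by its complement does not change
$\varphi_k$. When the matrix, the weights and the set do not vary with time,
$\varphi_k$ is the isoperimetric ratio of Lawler and Sokal~\cite{LS}. We will
use the following elementary properties.

\begin{lemma}\label{lem:basic}
For a jet on $[s,t]$, let $h=p_s(1-p_s)$, $f=\sum_{k=s}^{t-1}f_k$ and
$\varphi=\sum_{k=s}^{t-1}\varphi_k$. Then:
\begin{enumerate}[(a)]
\item $f_k=\varphi_kg_k$ and $\varphi_k\le2$ at every step.
\item $|g_k-2h|\le2f$ at every step. In particular, $f\le2\varphi(h+f)$.
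\item For $s\le u<t$,
\[\Phi(s,u)+\Phi(u,t)\le\Phi(s,t)\le\Phi(s,u)+2+\Phi(u+1,t).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\sigma=p_k+p_{k+1}$. Then $f_k\le\min\{\sigma,2-\sigma\}$, while
\[g_k=\sigma-2p_kp_{k+1}\ge\tfrac12\sigma(2-\sigma)
\ge\tfrac12\min\{\sigma,2-\sigma\}.\]
Thus $f_k\le2g_k$, which gives both claims.

(b) We have $|p_{k+1}-p_k|\le f_k$, and hence $|p_k(1-p_k)-h|\le\sum_{l=s}^{k-1}f_l$.
Moreover, $g_k-2p_k(1-p_k)=(p_{k+1}-p_k)(1-2p_k)$ has absolute value at most
$f_k$. This proves the first claim, and the second follows from (a).

(c) For the left inequality, restrict an optimal jet to the two windows. For the
right one, join optimal jets on $[s,u]$ and $[u+1,t]$, and apply (a) at
step~$u$.
\end{proof}

\section{Necessity of Relative Flow for Contraction}\label{sec:necessity}

We begin with the easier half of the comparison. If a jet has little flow, then
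the dynamics started at its indicator vector stays close to the jet and loses
little variance.

\begin{lemma}\label{lem:necessity}
For all $s<t$, we have $1-\rho(s,t)\le H(s,t)\le4\Phi(s,t)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(c), it suffices to prove $1-\rho\le4\Phi$ on every
window. We may assume that $\Phi(s,t)<1/4$. Take an optimal jet, so that
$\varphi=\Phi(s,t)$. Lemma~\ref{lem:basic}(b) gives $f\le4\varphi h$. Also
$h>0$, since otherwise $f=0$ and $g_s=0$, which would force $\varphi_s=1$.

Let $x(s)=\one_{S(s)}$ and
$\epsilon_k=\sum_i\pi_i(k)|x_i(k)-\one_{S(k)}(i)|$. Then $\epsilon_s=0$ and
\[\epsilon_{k+1}\le\sum_{i,j}Q_{ij}(k)\,|x_j(k)-\one_{S(k+1)}(i)|
\le\epsilon_k+f_k,\]
so $\epsilon_t\le f$. Since $x(s)$ is an indicator vector and the mean is
conserved,
\begin{equation}\label{eq:indicator}
V_s(x(s))-V_t(x(t))=\sum_i\pi_i(t)\,x_i(t)\bigl(1-x_i(t)\bigr).
\end{equation}
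As $x(t)\in[0,1]^m$, the right-hand side is at most $\epsilon_t\le4\varphi h$.
Dividing by $V_s(x(s))=h$ completes the proof.
\end{proof}

\section{Barriers}\label{sec:barrier}

For the converse, we must turn a dynamics that loses little variance into a jet
with little flow. We fix a dynamics $\{x(k)\}$ and consider jets of the form
\begin{equation}\label{eq:level}
S(k)=\{i\mid x_i(k)>d(k)\},
\end{equation}
where the \emph{levels} $d(k)$ are to be chosen. The difficulty is that two
agents with nearly equal opinions can exchange a large flow at almost no cost in
variance, so the levels have to avoid passing between them.

\subsection{Local Dissipation}

We first record where on the real line the variance is lost. The device is a
discrete version of the expected local time of a martingale. Let $I_{ij}(k)$ be
the interval with endpoints $x_i(k+1)$ and $x_j(k)$. For an interval
$J\subseteq\R$ and times $u\le v$, define
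\[D_{u,v}(J)=2\sum_{k=u}^{v-1}\sum_{i,j}Q_{ij}(k)
\int_{J\cap I_{ij}(k)}|x_j(k)-y|\,dy,
\qquad \mu_k(J)=\sum_{i:\,x_i(k)\in J}\pi_i(k).\]
The \emph{dissipation} $D_{u,v}$ is a nonnegative measure on $\R$ with a
density, and it is additive over consecutive windows.

\begin{lemma}\label{lem:dissipation}
The following statements hold.
\begin{enumerate}[(a)]
\item $D_{u,v}(\R)=V_u(x(u))-V_v(x(v))$.
\item If $J$ is a bounded open interval containing $d(k)$ and $d(k+1)$, then the
jet~\eqref{eq:level} satisfies
\[f_k\le\mu_k(J)+\mu_{k+1}(J)+D_{k,k+1}(J)/|J|^2.\]
\item Let $U=(z-\eta,z+\eta)$. If $\mu_k(U)=0$ at one of the times
$k\in\{u,v\}$, and $\mu_k(\{z\})\ge p$ at the other, then
$D_{u,v}(U)\ge p\eta^2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be a function with a Lipschitz derivative. By Taylor's formula,
\[\psi(x_j(k))-\psi(x_i(k+1))
=\psi'(x_i(k+1))\bigl(x_j(k)-x_i(k+1)\bigr)
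+\int_{I_{ij}(k)}\psi''(y)|x_j(k)-y|\,dy.\]
Multiply by $Q_{ij}(k)$ and sum. The linear terms cancel because
$x_i(k+1)=\sum_jA_{ij}(k)x_j(k)$, and we obtain
\begin{equation}\label{eq:taylor}
\sum_i\pi_i(u)\psi(x_i(u))-\sum_i\pi_i(v)\psi(x_i(v))
=\frac12\int\psi''\,dD_{u,v}.
\end{equation}

(a) Take $\psi(y)=y^2$ in Eq.~\eqref{eq:taylor}.

(b) Suppose that the pair $(i,j)$ contributes to $f_k$. Then either one of
$x_j(k)$ and $x_i(k+1)$ lies in $J$, or they lie on opposite sides of $J$. Pairs
of the first kind have total weight at most $\mu_k(J)+\mu_{k+1}(J)$. For a pair
of the second kind, $J\subseteq I_{ij}(k)$ and
$2\int_J|x_j(k)-y|\,dy\ge|J|^2$.

(c) Let $\psi(y)=\eta^2/4-(y-z)^2/2$ for $|y-z|\le\eta/2$, let
$\psi(y)=(\eta-|y-z|)^2/2$ for $\eta/2\le|y-z|\le\eta$, and let $\psi=0$
elsewhere. Then $\psi\ge0$, $\psi'$ is Lipschitz, and $|\psi''|$ is almost
everywhere the indicator of $U$. The left-hand side of Eq.~\eqref{eq:taylor} has
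absolute value at least $p\eta^2/4$, and the right-hand side has absolute value
at most $D_{u,v}(U)/2$.
\end{proof}

\subsection{Construction of a Barrier}

We choose the levels by induction on the number of opinions in an interval. We
put a narrow band around a heavy opinion. For as long as the band is occupied,
each side of it holds fewer opinions than the whole interval, and we use the
cheaper side. This costs a factor close to two. When the band empties we must
move the level, but Lemma~\ref{lem:dissipation}(c) then supplies enough
dissipation to pay for the move.

\begin{theorem}\label{thm:barrier}
Let $J$ be a nonempty bounded open interval that contains at most $n$ entries of
$x(k)$ at each time $k\in[s,t]$. Then there are levels $d(s),\ldots,d(t)\in J$
for which the jet~\eqref{eq:level} satisfies
\[\sum_{k=s}^{t-1}f_k\le2^{n+19}\,\frac{D_{s,t}(J)}{|J|^2}.\]
\end{theorem}
\begin{proof}
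Let $\epsilon_n=(n+1)^{-2}$, and define
\[K_0=1,\qquad
K_n=\frac{2K_{n-1}}{(1-\epsilon_n)^2}+\frac{64n}{\epsilon_n^2}\quad(n\ge1).\]
Since $\prod_{n\ge1}(1-\epsilon_n)=1/2$ and $\sum_{n\ge1}n(n+1)^42^{-n}=1864$,
we have
\[2^{-n}K_n\le4(1+64\cdot1864)<2^{19}.\]
We prove the theorem with the constant $K_n$, for all intervals and windows, by
induction on~$n$. The case $n=0$ follows from Lemma~\ref{lem:dissipation}(b).

Let $n\ge1$ and $J=(a,b)$. Put $\ell=b-a$, $\epsilon=\epsilon_n$,
$\eta=\epsilon\ell/4$ and $J'=(a+\eta,b-\eta)$. By a second induction, on $t-s$,
we show that the bound can be achieved with all levels in $J'$. There is nothing
to prove when $t=s$. Let $t>s$, and let
\[M=\max_{s\le k\le t}\mu_k(J')\]
be attained at time $k^*$. If $M=0$, then any levels in $J'$ will do, by
Lemma~\ref{lem:dissipation}(b) and $|J'|\ge(1-\epsilon)\ell$. Otherwise, there
is $z\in J'$ with $\mu_{k^*}(\{z\})\ge M/n$. The band $U=(z-\eta,z+\eta)$ is
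contained in $J$. Let $[u,v]$ be the largest subwindow of $[s,t]$ that contains
$k^*$ and on which $\mu_k(U)>0$ at all times.

\emph{Levels on $[u,v]$.} The intervals $J_1=(a+\eta,z-\eta)$ and
$J_2=(z+\eta,b-\eta)$ are disjoint subsets of $J'\setminus U$. One of them may
be empty, but $|J_1|+|J_2|\ge(1-\epsilon)\ell$. Hence some nonempty $J_r$
satisfies
\[\frac{D_{u,v}(J_r)}{|J_r|^2}\le\frac{D_{u,v}(J)}{|J_1|^2+|J_2|^2}
\le\frac{2D_{u,v}(J)}{(1-\epsilon)^2\ell^2}.\]
At each time in $[u,v]$ some entry lies in $U$, so at most $n-1$ entries lie in
$J_r$. The induction on $n$ gives levels $d(u),\ldots,d(v)\in J_r$ with
\begin{equation}\label{eq:inner}
\sum_{k=u}^{v-1}f_k\le\frac{2K_{n-1}}{(1-\epsilon)^2}\,
\frac{D_{u,v}(J)}{\ell^2}.
\end{equation}

\emph{The remaining levels.} If $u>s$, the induction on the length gives levels
in $J'$ on $[s,u-1]$ with total weighted flow at most $K_nD_{s,u-1}(J)/\ell^2$.
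If $v<t$, we treat $[v+1,t]$ in the same way.

\emph{The junctions.} If $u>s$, then $\mu_{u-1}(U)=0$, and
Lemma~\ref{lem:dissipation}(c) gives $M\le2nD_{u-1,k^*}(J)/\eta^2$. Applying
Lemma~\ref{lem:dissipation}(b) to $J'$, we get
\begin{equation}\label{eq:left}
f_{u-1}\le2M+\frac{D_{u-1,u}(J')}{|J'|^2}
\le\frac{64n}{\epsilon^2}\,\frac{D_{u-1,k^*}(J)}{\ell^2}
+\frac{D_{u-1,u}(J)}{(1-\epsilon)^2\ell^2}.
\end{equation}
Likewise, if $v<t$, then
\begin{equation}\label{eq:right}
f_v\le\frac{64n}{\epsilon^2}\,\frac{D_{k^*,v+1}(J)}{\ell^2}
+\frac{D_{v,v+1}(J)}{(1-\epsilon)^2\ell^2}.
\end{equation}

Let $u'=\max\{u-1,s\}$ and $v'=\min\{v+1,t\}$. The windows $[u',k^*]$ and
$[k^*,v']$ have no step in common, and neither do $[u',u]$, $[u,v]$ and
$[v,v']$. Therefore, Eqs.~\eqref{eq:inner}--\eqref{eq:right} add up to
$\sum_{k=u'}^{v'-1}f_k\le K_nD_{u',v'}(J)/\ell^2$. Adding the bounds for
$[s,u']$ and $[v',t]$ completes both inductions.
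\end{proof}

\section{Rate of Convergence for Arbitrary Chains}\label{sec:rate}

To pass from weighted flow to relative flow, we need an interval whose
dissipation is small compared with the weight lying beyond it. We find one by
dyadic slicing, a standard technique for Sobolev and Poincar\'e inequalities
(see~\cite{BCLS}). In this section, $K=2^{m+19}$ and $\delta_0=1/(48K)$.

\begin{lemma}\label{lem:local}
If $s<t$ and $\delta=1-\rho(s,t)\le\delta_0$, then
$\Phi(s,t)\le24K\delta\le1/2$.
\end{lemma}
\begin{proof}
Take a dynamics with $V=V_s(x(s))>0$ and $V_t(x(t))=(1-\delta)V$. After adding a
multiple of $e$, we may assume that $0$ is a median of $x(s)$, so that
$\mu_s((0,\infty))\le1/2$ and $\mu_s((-\infty,0))\le1/2$. Let $\mathcal J$ be
the family of the intervals $(2^r,2^{r+1})$, $r\in\Z$, and their reflections in
the origin. Put $P(J)=\mu_s([2^{r+1},\infty))$ for $J=(2^r,2^{r+1})$, and
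$P(J)=\mu_s((-\infty,-2^{r+1}])$ for its reflection.

For every real $y$, the sum of $4^r$ over the integers $r$ with $2^{r+1}\le|y|$
lies between $y^2/12$ and $y^2/3$. Hence
\[\frac V{12}\le\frac1{12}\sum_i\pi_i(s)x_i(s)^2
\le\sum_{J\in\mathcal J}|J|^2P(J)<\infty.\]
On the other hand, $\sum_{J\in\mathcal J}D_{s,t}(J)\le\delta V$ by
Lemma~\ref{lem:dissipation}(a). So there is $J\in\mathcal J$ with
\[P(J)>0\qquad\text{and}\qquad D_{s,t}(J)\le12\,\delta\,|J|^2P(J).\]
Changing the sign of the dynamics if necessary, we may assume that
$J\subset(0,\infty)$.

Consider the jet given by Theorem~\ref{thm:barrier} for this $J$ and $n=m$.
Since $d(s)\in J$, we have $P(J)\le p_s\le1/2$, and so
$h=p_s(1-p_s)\ge P(J)/2>0$. The total weighted flow satisfies
\[f\le12K\delta P(J)\le24K\delta h\le h/2.\]
By Lemma~\ref{lem:basic}(b), $g_k\ge2h-2f\ge h$ at every step. Thus
$\Phi(s,t)\le f/h\le24K\delta$.
\end{proof}

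The main result now follows by cutting the window into blocks to which
Lemma~\ref{lem:local} applies.

\begin{theorem}\label{thm:main}
For every chain of $m\times m$ stochastic matrices, all $s<t$, and all weights
on $[s,t]$,
\[\tfrac14H(s,t)\le\Phi(s,t)\le2^{m+26}H(s,t).\]
Consequently,
\[1-4\Phi(s,t)\le\rho(s,t)\le\exp\bigl(-2^{-m-26}\,\Phi(s,t)\bigr).\]
\end{theorem}
\begin{proof}
In view of Lemma~\ref{lem:necessity} and Eq.~\eqref{eq:rhoH}, only the upper
bound on $\Phi$ remains to be shown. Let $t_0=s$. Given $t_q$, let $t_{q+1}$ be
the first time in $(t_q,t]$ with $1-\rho(t_q,t_{q+1})>\delta_0$, and stop at
$t_N$ when there is no such time. Put $\delta'=1-\rho(t_N,t)$ if $t_N<t$, and
$\delta'=0$ otherwise. Then $\delta'\le\delta_0$ and
$N\delta_0+\delta'\le H(s,t)$.

Each window $[t_q,t_{q+1}-1]$ either has no steps or satisfies the hypothesis of
Lemma~\ref{lem:local}. Hence $\Phi(t_q,t_{q+1}-1)\le1/2$. For the same reason,
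$\Phi(t_N,t)\le24K\delta'$. Using Lemma~\ref{lem:basic}(c) $N$ times, we obtain
\[\Phi(s,t)\le\tfrac52N+24K\delta'\le120K(N\delta_0+\delta')
\le2^{m+26}H(s,t).\qedhere\]
\end{proof}

Together with Lemma~\ref{lem:tau}, the theorem bounds the disagreement among all
agents, including those that have little influence.

\begin{corollary}\label{cor:tau}
If $\Phi(s,t)$ is computed with the weights determined by $\pi(t)=e/m$, then
\[1-4\Phi(s,t)\le\tau(A(t:s))
\le\sqrt{m/2}\,\exp\bigl(-2^{-m-27}\,\Phi(s,t)\bigr).\]
\end{corollary}

We next let the window grow. By a diagonal argument, there are times
$t_n\to\infty$ such that $B(k)=\lim_nA(t_n:k)$ exists for every $k$. Since
$B(k)=B(k+1)A(k)$, the vectors $\pi^T(k)=e^TB(k)/m$ form an absolute probability
sequence. We call any sequence obtained in this way \emph{canonical}. The
following qualitative statement can also be derived from Sonin's
theorem~\cite{Son08}. We include it to show how Theorem~\ref{thm:main} contains
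Theorem~\ref{thm:TN}.

\begin{corollary}\label{cor:ergodic}
Fix canonical weights for a chain. The chain is ergodic if and only if
$\sum_{k\ge0}\varphi_k=\infty$ for every jet.
\end{corollary}
\begin{proof}
If the chain is ergodic, time can be cut into infinitely many windows whose
products have $\tau\le1/2$. By Lemmas~\ref{lem:tau} and~\ref{lem:necessity},
every jet has relative flow at least $1/8$ on each of them.

Conversely, assume that all the sums are infinite, and fix $s$. The quantity
$\Phi(s,t)$ is nondecreasing in $t$. If it were bounded, a diagonal argument
applied to optimal jets would give a jet on $[s,\infty)$ with a finite sum, and
any extension of this jet to earlier times would contradict the assumption.
Hence $\Phi(s,t)\to\infty$, and Theorem~\ref{thm:main} gives $V_t(x(t))\to0$ for
every dynamics started at time $s$. By Jensen's inequality, the variance of
$B(t)x(t)=B(s)x(s)$ with respect to $e/m$ is at most $V_t(x(t))$. So $B(s)x(s)$
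is a multiple of $e$ for every $x(s)$, which means that $\tau(A(t_n:s))\to0$.
Since $\tau(A(t:s))$ is nonincreasing in $t$, the chain is ergodic.
\end{proof}

For the chain in Eq.~\eqref{eq:example}, the canonical weights are
$(\frac12,0,\frac12)^T$, and the constant jet $\{1\}$ has zero relative flow.
For a doubly stochastic chain they are $e/m$. In that case, $\varphi_k\ge1/m$
whenever $|S(k+1)|\ne|S(k)|$ or $|S(k)|\in\{0,m\}$, so a jet with a finite sum
is eventually regular. For a regular jet of size $r$,
\[\varphi_k=\frac{m}{2r(m-r)}\,A_{S(k+1),S(k)}(k).\]
Thus, for doubly stochastic chains, Corollary~\ref{cor:ergodic} is exactly
Theorem~\ref{thm:TN}.

\section{Optimality of the Exponential Factor}\label{sec:sharp}

We now show that the factor two lost at each stage of the proof of
Theorem~\ref{thm:barrier} is unavoidable. Suppose that two heavy agents
communicate through a lighter relay. The opinion of the relay settles halfway
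between theirs, which halves the speed at which they approach each other, while
the flow separating them stays the same. Each of the two links can in turn use a
still lighter relay. The links are active at different times, so a single agent
can serve both. In this way, $m$ agents imitate a path with $2^{m-2}$ links.

Fix an integer $R\ge3$, and let
\[w_i=R^{2i-1}\ \ (1\le i\le m-1),\qquad w_m=w_{m-1},\qquad
Z=\sum_iw_i,\qquad\pi=w/Z.\]
For $i\ne j$, the \emph{exchange} $E(i,j)$ is the stochastic matrix that acts by
\[x_i\mapsto x_i+\frac{x_j-x_i}{w_i},\qquad
x_j\mapsto x_j+\frac{x_i-x_j}{w_j},\]
and leaves the other entries unchanged. It preserves $\pi$, which we use as the
weights at all times. The associated matrix $Q$ is symmetric, that is, the
exchange is reversible. Moreover, $Q_{ij}=1/Z$, and $Q_{ll}\ge(w_l-1)/Z$ for
every $l$.

For $0\le n\le m-2$ and distinct agents $i,j>n$, we define a finite sequence of
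exchanges $G_n(i,j)$. The sequence $G_0(i,j)$ is the single exchange $E(i,j)$.
For $n\ge1$, the sequence $G_n(i,j)$ has $R^2$ \emph{rounds}, each consisting of
$G_{n-1}(i,n)$ followed by $G_{n-1}(n,j)$. By induction, $G_n(i,j)$ involves
only the agents $i,j,1,\ldots,n$, and each of $i$ and $j$ takes part in exactly
$R^{2n}$ exchanges. Note also that $w_i,w_j\ge R^{2n+1}$.

The first lemma says that the relays do not reduce the flow.

\begin{lemma}\label{lem:cut}
If a jet contains exactly one of $i$ and $j$ at the start of $G_n(i,j)$, then
its total weighted flow during $G_n(i,j)$ is at least $2R^{2n}/Z$.
\end{lemma}
\begin{proof}
A step at which an agent $l$ enters or leaves the jet has weighted flow at least
$(w_l-1)/Z$. Since $R^{2n+1}-1\ge2R^{2n}$, we may assume that $i$ and $j$ never
change sides. For $n=0$, the flow is then at least $Q_{ij}+Q_{ji}=2/Z$.

Let $n\ge1$, and consider one round. If agent $n$ changes sides during the
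round, the flow in the round is at least $(R^{2n-1}-1)/Z\ge2R^{2n-2}/Z$.
Otherwise, agent $n$ is separated from $i$ throughout the round, or from $j$
throughout the round, and the induction hypothesis gives the same bound. It
remains to add over the $R^2$ rounds.
\end{proof}

The second lemma says that each level of relays halves the exchange of opinions.
Its proof is given in the Appendix. Here and below, the constants in $O(\cdot)$
depend only on $m$.

\begin{lemma}\label{lem:transfer}
Let $x\in[0,1]^m$, and let $x'$ be the result of applying $G_n(i,j)$ to $x$.
Then
\begin{align*}
w_i(x_i'-x_i)&=2^{-n}R^{2n}(x_j-x_i)+O(R^{2n-1}),\\
w_j(x_j'-x_j)&=2^{-n}R^{2n}(x_i-x_j)+O(R^{2n-1}).
\end{align*}
\end{lemma}

\begin{theorem}\label{thm:sharp}
Let $m\ge2$.
\begin{enumerate}[(a)]
\item There is an ergodic periodic chain of $m\times m$ matrices, all reversible
with respect to the same positive weights, such that $\Phi(0,t)\to\infty$ and
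\[\rho(0,t)\ge\exp\bigl(-2^{-m+6}\,\Phi(0,t)\bigr)\]
whenever $t$ is a positive multiple of the period.
\item For $n=m$, the constant $2^{m+19}$ in Theorem~\ref{thm:barrier} cannot be
replaced by any number smaller than $2^{m-2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G=G_{m-2}(m,m-1)$ have length $T$. Our chain has period $2T$, and one
period consists of $G$ followed by the same exchanges in reverse order.

We first claim that
\begin{equation}\label{eq:philow}
\Phi(0,T)\ge\frac1{2R+2}.
\end{equation}
Take any jet on $[0,T]$. By passing to complements, we may assume that
$m\notin S(0)$. If $S(0)$ is empty, then $\varphi_0=1$. Otherwise, let $r$ be
its largest element. By construction, $G$ begins with $G_{r-1}(m,r)$, so
$f\ge2R^{2r-2}/Z$ by Lemma~\ref{lem:cut}. Hence
$h\le p_0\le2R^{2r-1}/Z\le Rf$, and Lemma~\ref{lem:basic}(b) gives
$f\le\varphi(2R+2)f$. This proves Eq.~\eqref{eq:philow}.

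Next, let $x(0)=\one_{\{m\}}$. By Lemma~\ref{lem:transfer},
\[x_m(T)-x_{m-1}(T)=1-2^{3-m}R^{-1}+O(R^{-2}).\]
Since $\pi_m=\pi_{m-1}=\frac12+O(R^{-2})$ and
$V_T(x)\ge\pi_m\pi_{m-1}(x_m-x_{m-1})^2$, we obtain
\begin{equation}\label{eq:varlow}
V_0(x(0))\le\tfrac14,\qquad
V_T(x(T))\ge\tfrac14-2^{2-m}R^{-1}-O(R^{-2}).
\end{equation}

(a) By Eq.~\eqref{eq:varlow}, for all sufficiently large $R$,
\[\rho(0,T)\ge1-2^{4-m}R^{-1}-O(R^{-2})
\ge\exp\Bigl(-\frac{2^{6-m}}{2R+2}\Bigr).\]
Exchanges are self-adjoint for the inner product weighted by $\pi$. So the
product over one period is $B^*B$, where $B=A(T:0)$, and consequently
$\rho(0,2qT)=\rho(0,T)^{2q}$ for $q\ge1$. As the matrices $Q(k)$ are symmetric,
reversing time does not change the relative flow, and Eq.~\eqref{eq:philow}
holds on every half-period. By Lemma~\ref{lem:basic}(c),
$\Phi(0,2qT)\ge2q/(2R+2)$, which yields the stated inequality. It also follows
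that $\Phi(s,t)\to\infty$ for every $s$. Since the weights are constant and
positive, Theorem~\ref{thm:main} shows that the chain is ergodic.

(b) Use the same dynamics on $[0,T]$, with $J=(0,1)$. Every level $d(0)\in J$
gives $S(0)=\{m\}$, so Lemma~\ref{lem:cut} yields
$f\ge2R^{2m-4}/Z=R^{-1}+O(R^{-3})$. On the other hand,
$D_{0,T}(J)\le2^{2-m}R^{-1}+O(R^{-2})$ by Eq.~\eqref{eq:varlow} and
Lemma~\ref{lem:dissipation}(a). Now let $R\to\infty$.
\end{proof}

Because $\Phi(0,t)\to\infty$ in part (a), the order of the exponent in
Theorem~\ref{thm:main} cannot be improved even if one allows a prefactor that
depends on the chain.

\section{Doubly Stochastic Chains}\label{sec:doubly}

The construction in Section~\ref{sec:sharp} needs weights of very different
sizes. When the weights are bounded below, we get a bound that is polynomial in
$m$ and is expressed by the unweighted flow. Let
\[F(s,t)=\min\sum_{k=s}^{t-1}A_{S(k+1),S(k)}(k),\]
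where the minimum is over the regular jets on $[s,t]$, and let $F^*(s,t)$ be the
same minimum over the proper jets. These are the finite-time versions of the
flows in~\cite{TN} and~\cite{BM}, respectively. We first consider indicator
vectors, for which we write
\[\Delta(S)=V_s(\one_S)-V_t(A(t:s)\one_S).\]

\begin{lemma}\label{lem:indicator}
Suppose that $\pi_i(k)\ge p>0$ for all $i$ and all $k\in[s,t]$, and let
$0<|S|<m$. Then
\[\Delta(S)\ge p\,\frac{F^*(s,t)}{1+4F^*(s,t)}.\]
If the weights are $e/m$ and $p=1/m$, the same holds with $F$ in place of $F^*$.
\end{lemma}
\begin{proof}
Let $\theta=\Delta(S)/p$. We may assume that $\theta<1/4$. Put $x(s)=\one_S$ and
$S(k)=\{i\mid x_i(k)>1/2\}$. By Eq.~\eqref{eq:indicator} and the monotonicity of
the variance,
\[\sum_i\pi_i(k)x_i(k)(1-x_i(k))\le p\theta\qquad\text{for all }k\in[s,t].\]
This has two consequences. First, since $p_s=\pi^T(k)x(k)$,
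\[|p_k-p_s|\le\sum_i\pi_i(k)\min\{x_i(k),1-x_i(k)\}\le2p\theta<p.\]
As $p\le p_s\le1-p$, the jet is proper, and for uniform weights it is regular.
Second, no entry of any $x(k)$ lies in the interval $J=\{y\mid y(1-y)>\theta\}$,
which contains $1/2$ and has $|J|^2=1-4\theta$. By
Lemma~\ref{lem:dissipation}(a) and (b), the total weighted flow of the jet is at
most $p\theta/(1-4\theta)$. Its unweighted flow is therefore at most
$\theta/(1-4\theta)$. Solving for $\theta$ gives both claims.
\end{proof}

We pass to general vectors by the sorting argument of Fiedler~\cite{Fie}, which
is also used in~\cite{NOOT}. Let $\lambda_m=2-2\cos(\pi/m)$, where for once
$\pi=3.14\ldots$. This is the least positive eigenvalue of the Laplacian $L$ of
the path on $m$ vertices, and $\lambda_m\ge8/m^2$.

\begin{theorem}\label{thm:doubly}
Let $s<t$.
\begin{enumerate}[(a)]
\item For a doubly stochastic chain with the weights $e/m$,
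\[\rho(s,t)\le1-\lambda_m\,\frac{F(s,t)}{1+4F(s,t)}.\]
For each $m$, the coefficient $\lambda_m$ is the largest possible.
\item For any chain whose weights are at least $p>0$ on $[s,t]$,
\[\rho(s,t)\le1-\frac{4p}{m-1}\,\frac{F^*(s,t)}{1+4F^*(s,t)}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B=A(t:s)$ and $C_{ij}=\sum_l\pi_l(t)B_{li}B_{lj}\ge0$. For every $x$,
\[V_s(x)-V_t(Bx)=\sum_l\pi_l(t)\Bigl(\sum_iB_{li}x_i^2-(Bx)_l^2\Bigr)
=\sum_{i<j}C_{ij}(x_i-x_j)^2.\]
In particular, $\Delta(S)=\sum_{i\in S,\,j\notin S}C_{ij}$. Relabel the agents
so that $x_1\le\cdots\le x_m$. Since
$(x_j-x_i)^2\ge\sum_{r=i}^{j-1}(x_{r+1}-x_r)^2$ for $i<j$,
\[V_s(x)-V_t(Bx)\ge\sum_{r=1}^{m-1}\Delta(\{1,\ldots,r\})\,(x_{r+1}-x_r)^2.\]
Now apply Lemma~\ref{lem:indicator}. The inequality in (a) follows from
$\sum_r(x_{r+1}-x_r)^2=x^TLx\ge\lambda_m\,mV_s(x)$. The one in (b) follows from
$\sum_r(x_{r+1}-x_r)^2\ge\osc(x)^2/(m-1)\ge4V_s(x)/(m-1)$.

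For the optimality in (a), take $A(0)=I-\epsilon L$ with $0<\epsilon\le1/4$. A
regular jet with $S(1)\ne S(0)$ has flow at least $1-2\epsilon\ge2\epsilon$,
while the least flow of a constant regular jet is $2\epsilon$. So
$F(0,1)=2\epsilon$. Since $\rho(0,1)=(1-\epsilon\lambda_m)^2$, the ratio of
$1-\rho$ to $F/(1+4F)$ tends to $\lambda_m$ as $\epsilon\to0$.
\end{proof}

Let us compare part (a) with the rate in~\cite{TN}. There, one has
$A(k)\ge\gamma P(k)$ entrywise for some permutation matrices $P(k)$, and one
considers a window on which every regular jet that follows these permutations
has flow at least $\delta\in(0,1)$. The conclusion is
\[1-\rho\ge\frac{\gamma\delta(1-\delta)^2}{m(m-1)^2}.\]
A regular jet that departs from the permutations has flow at least $2\gamma$ at
the step where it does so. Hence $F\ge\min\{\delta,2\gamma\}$ on such a window,
and Theorem~\ref{thm:doubly} gives
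\[1-\rho\ge\frac{8\min\{\delta,2\gamma\}}{5m^2}.\]

\section{Conclusion}\label{sec:conclusion}

We compared the flow in a chain of stochastic matrices with the contraction of
its backward products. For every chain and every finite window, the relative
flow lies between one quarter of the accumulated contraction and $2^{m+26}$
times that quantity. This gives a rate of convergence with no assumptions on the
chain, and it contains the absolute infinite flow criterion as a limiting case.
The best constant in the exponent of this rate lies between $2^{-m-26}$ and
$2^{-m+6}$; we determined its order but did not try to optimize the absolute
factors. For doubly stochastic chains, we bounded the contraction by the
absolute flow with the best possible coefficient.

\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:transfer}}

\begin{proof}
We use induction on $n$. For $n=0$, the formulas hold without an error term. Let
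$n\ge1$. All entries remain in $[0,1]$, so an exchange involving agent $l$
changes its entry by at most $1/w_l$. Hence, throughout $G_n(i,j)$, the entries
of agents $i$ and $j$ stay within $R^{2n}/R^{2n+1}=1/R$ of their initial values
$x_i$ and $x_j$. Let $y_q$ be the entry of agent $n$ at the start of round $q$.
During that round, this entry stays within $2R^{2n-2}/R^{2n-1}=2/R$ of $y_q$.

Put $\kappa=2^{1-n}R^{2n-2}$, and apply the induction hypothesis to the two
halves of round $q$. The changes of the entries of agents $i$, $j$ and $n$ over
the round, multiplied by $w_i$, $w_j$ and $w_n$ respectively, are
\[\kappa(y_q-x_i),\qquad\kappa(y_q-x_j),\qquad\kappa(x_i+x_j-2y_q),\]
each up to an error $O(R^{2n-3})$. Sum the third expression over the $R^2$
rounds. Since $w_n|x_n'-x_n|\le R^{2n-1}$, we obtain
\[\kappa\sum_qy_q=\kappa R^2\,\frac{x_i+x_j}2+O(R^{2n-1}).\]
Summing the first expression now gives
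\[w_i(x_i'-x_i)=\kappa R^2\,\frac{x_j-x_i}2+O(R^{2n-1})
=2^{-n}R^{2n}(x_j-x_i)+O(R^{2n-1}),\]
and summing the second gives the formula for agent $j$.
\end{proof}

\end{document}
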